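\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Evolutionarily stable dormancy and its genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-.6in}

\begin{abstract}
A population is rebuilt every year from $N$ dormant individuals, and those who wake up early leave large families. For suitable wake-up laws its genealogy is known to be a $\Lambda$-coalescent. We ask which genealogies remain when waking early is risky and the wake-up law is chosen by natural selection. We first prove that every Cannings model built from independent family sizes in a random environment has an essentially unique unbeatable strategy, whose frequency is a submartingale against any rival, for each finite $N$. When the risk is a late frost, we locate this strategy to within two individuals and find the effective population size up to universal constants, for every distribution of the frost. We show that no $\Lambda$-coalescent with mass in $(0,1)$ can then arise. The same is true when individuals die independently according to a fixed survival curve. Instead, frost times with exponential tails lead to Kingman's coalescent with an effective size of order $N$ or $N/\log N$, and power tails lead to an explicit family of coalescents with simultaneous multiple mergers.
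\end{abstract}

{\small {\it AMS 2020 subject classifications}: Primary 60J90; Secondary 91A22, 92D15, 92D25

{\it Key words and phrases}: dormancy, bet hedging, Cannings model, unbeatable strategy, coalescent}

\section{Introduction}

Many organisms spend the hostile part of the year dormant, and the moment at which they wake up is random. A family that starts earlier grows exponentially for longer, so small differences in timing become large differences in reproductive success. Wright and Vetsigian \cite{wv} found in bacterial experiments that this mechanism produces heavy-tailed numbers of descendants. Cordero, Gonz\'alez Casanova, Schweinsberg and Wilke-Berenguer \cite{cgsw} worked out the consequences for the genealogy. They showed that rare early risers can replace Kingman's coalescent \cite{king} by a $\Lambda$-coalescent \cite{pit,sag}, for instance by the beta coalescents of \cite{sch03}, and they found all the measures $\Lambda$ that some choice of wake-up law can produce. A related model is studied in \cite{lev}.

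This leaves open whether populations should be expected to have such wake-up laws. As \cite{cgsw} points out, the timing of awakening is itself under selection, and lag times evolve quickly in the laboratory \cite{frid}. In \cite{cgsw}, however, the wake-up law is a free parameter and waking early costs nothing. Here we attach a risk to early awakening, let selection choose the law, and determine the genealogy that results.

Two classical theories describe selection on random reproductive success. In an infinite population with a random environment, selection maximizes the expected logarithmic growth rate. This is Cohen's explanation of seed dormancy \cite{cohen}, and in gambling it is the criterion of Kelly and Breiman \cite{kelly,brei}. Iwasa and Levin \cite{il} studied timing games in infinite populations where an early start is rewarded but risky. In a finite population, Gillespie \cite{gil} found that variance between individuals is also penalized, by a term of order $1/N$. Recent work on the selection of dormancy traits in large populations includes \cite{blt,em}. Neither classical theory can answer our question. Multiple mergers occur in the years when a handful of families make up much of the population, and in those years both the law of large numbers and the expansion in $1/N$ fail. We therefore begin with an exact theory for finite $N$.

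\subsection{A model with heritable wake-up strategies}\label{modelsec}

We keep the three seasons of \cite{cgsw} and choose the unit of time so that the birth rate is one. Each year starts with $N\geq 3$ dormant individuals. Every individual carries a \emph{strategy}, which is a probability measure on $[0,\infty]$.
\begin{itemize}
\item {\bf Spring}: Each individual independently draws from its strategy a \emph{head start} $x$, the time from its awakening to the end of spring. It is then either killed or founds a Yule process.

\item {\bf Summer}: We take the summer to be very long. Up to a factor common to all families, a survivor then has a family of size $X=e^xW$, where $W$ is an independent exponential variable with mean one. We put $X=0$ for an individual that was killed.

\item {\bf Winter}: Let $S=X_1+\dots+X_N$ and $s_i=X_i/S$. Each of the $N$ individuals that go to sleep comes from the $i$th family with probability $s_i$, independently of the others, and inherits the strategy of its founder. If $S=0$, the year is void: each founder is replaced by one copy of itself, and we put $s_i=1/N$.
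\end{itemize}
Without killing, this is the model of \cite{cgsw} with an infinitely long summer. We consider two opposite kinds of killing.
\begin{itemize}
\item {\bf Shared risk}: Each year there is a last frost, at a time $\Theta\in[0,\infty)$ before the end of spring, and it kills exactly the individuals with $x>\Theta$. The values of $\Theta$ in different years are independent with law $F$. We write $\bar F(x)=P(\Theta\geq x)$.

\item {\bf Private risk}: An individual with head start $x$ survives with probability $q(x)$, independently of all others. We assume that $q$ is upper semicontinuous, $q(0)>0$, and $q(x)\to 0$ as $x\to\infty$.
\end{itemize}
The head start $x=\infty$ is always fatal and is included only for compactness.

When everybody uses the same strategy, we have a neutral Cannings model. Sample $n$ individuals, and let $\Psi_{n,N}(k)$ be the partition that groups them according to their ancestors $k$ years earlier. The probabilities that two, respectively three, individuals have the same parent are
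$$c_N=E\Big[\sum_i s_i^2;\,S>0\Big],\qquad d_N=E\Big[\sum_i s_i^3;\,S>0\Big],$$
and $1/c_N$ is the effective population size. We say that \emph{the genealogy converges} to a coalescent if, for every $n$, the processes $(\Psi_{n,N}(\lfloor t/c_N\rfloor))_{t\geq0}$ converge to it weakly in the Skorohod topology. In the $\Lambda$-coalescent, any given $k$ out of $b$ blocks merge at rate $\int_0^1y^{k-2}(1-y)^{b-k}\Lambda(\dd y)$, and two mergers never occur at once. The measures $\delta_0$ and $\delta_1$ give Kingman's coalescent and the star-shaped coalescent.

Section \ref{unbeatsub} states the general result on selection, Theorem \ref{unbeat}. Section \ref{frostsub} describes the selected strategy and its effective population size under shared risk, in Theorems \ref{kellythm} and \ref{nethm}. Section \ref{nogosub} rules out $\Lambda$-coalescents, in Theorems \ref{nogo} and \ref{private}, and Section \ref{limitsub} identifies the genealogies that appear instead, in Theorem \ref{limits}. We prove Theorem \ref{unbeat} in Section \ref{selsec} and collect estimates for a single year in Section \ref{yearsec}. The other theorems are proved, in order, in Sections \ref{kellysec} to \ref{limitsec}.

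\subsection{The unbeatable strategy}\label{unbeatsub}

Our first result needs almost none of the structure above. Let phenotypes range over a compact metric space $\mathcal X$, and let a strategy be a probability measure on $\mathcal X$. Each year has an independent environment $\omega$ with a fixed law. Given $\omega$, the individuals independently draw a phenotype $x$ from their strategy, and then a family size $X\in[0,\infty)$ from an arbitrary law depending on $(x,\omega)$. The winter may be any sampling rule under which, given the family sizes, individual $i$ has on average $Ns_i$ offspring. We assume only that
\begin{equation}\label{usc}
x\mapsto E[1-e^{-tX}\mid x,\omega]\quad\text{is upper semicontinuous for all $\omega$ and all $t\in(0,\infty]$},
\end{equation}
where for $t=\infty$ the expression means $P(X>0\mid x,\omega)$. This covers both of our models, as well as the model of \cite{cgsw} with its finite summer and its sampling without replacement.

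Borrowing a word from Hamilton \cite{ham}, we call a strategy $p$ \emph{unbeatable} if, for every strategy $p'$, the frequency of $p$ in a population made of $p$-players and $p'$-players is a submartingale. In that case $j$ copies of a rival take over with probability at most $j/N$, the neutral value. Two strategies are \emph{equivalent} if they give $X$ the same conditional law for almost every $\omega$. Let $g_p(x)$ be the expected number of offspring of an individual with phenotype $x$ when the other $N-1$ individuals play $p$.

\begin{thm}\label{unbeat}
Let $N\geq3$ and assume \eqref{usc}. Then:
\begin{enumerate}
\item An unbeatable strategy exists.
\item A strategy $p$ is unbeatable if and only if $g_p(x)\leq1$ for all $x\in\mathcal X$. In that case $g_p=1$ holds $p$-almost everywhere.
\item If $p$ is unbeatable and $p'$ is not equivalent to $p$, then the expected frequency of $p$ increases strictly whenever the number of $p'$-players is between $2$ and $N-1$. In particular, all unbeatable strategies are equivalent.
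\end{enumerate}
\end{thm}

No moment condition and no weak selection approximation is involved. The reason behind the theorem is an identity: the expected number of offspring of a $p$-player facing $j$ rivals is the $j$th moment of one nonnegative random variable. By Jensen's inequality, a strategy that resists one rival resists any number of them.

We add two remarks.
\begin{enumerate}
\item Formally letting $N\to\infty$ in the condition $g_p\leq1$ gives the first-order condition of Kelly's criterion, and the next term in $1/N$ gives Gillespie's penalty. The theorem can thus be viewed as a finite-population version of the competitive optimality of logarithmic growth \cite{brei,bc}. Similar conclusions are known for some particular games, namely the war of attrition \cite{bica} and aggregative games with pure strategies \cite{lein}, the latter in Schaffer's finite-population framework \cite{schaf}.

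\item The theorem concerns one rival type at a time, which is the relevant case when mutations are rare. It cannot be extended to several types. Let $N=3$, let $\omega$ be uniform on $\mathcal X=\{1,2\}$, and let $X=\1_{\{x=\omega\}}$. The uniform strategy is unbeatable, but against one copy of each pure strategy it has only $3/4$ offspring on average.
\end{enumerate}

From now on we study populations in which everybody plays an unbeatable strategy. We do not model the mutation process that would lead a population there.

\subsection{The wake-up law and the effective population size under shared risk}\label{frostsub}

For a probability measure $p$ on $[0,\infty)$, define the smoothed tail
$$K_p(x)=\int \min\{1,e^{y-x}\}\,p(\dd y),\qquad x\geq0.$$
As a function of $t=e^{-x}\in[0,1]$, it is concave and nondecreasing, it runs from $0$ to $1$, and it is affine between points of the support of $p$. Every continuous, concave, nondecreasing function running from $0$ to $1$ arises in this way from a unique $p$. Let $\hat F(x)$ be the smallest majorant of $\bar F(x)$ that is concave in $e^{-x}$, and define $\hat p$ by $K_{\hat p}=\hat F$. This is the strategy that Kelly's criterion prescribes for an infinite population, although we will not use that interpretation.

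\begin{thm}\label{kellythm}
Under shared risk, for every $N\geq3$ and every $F$, the unbeatable strategy $p_N$ is unique, and
$$\hat F(x)-\frac2N\leq K_{p_N}(x)\leq\frac{N}{N-1}\,\hat F(x)\qquad\text{for all }x\geq0.$$
\end{thm}

So $p_N$ differs from $\hat p$ by at most two individuals in this metric. For example, if $\bar F(x)=e^{-ax}$ with $0<a<1$, then $\hat p$ has an atom of mass $a$ at zero and $\hat p((x,\infty))=(1-a)e^{-ax}$. Selection therefore creates the exponential tail that is taken as a hypothesis in Section 1.3 of \cite{cgsw}.

The next result gives the order of the effective population size. Write $\hat p_k=\hat p([k,k+1))$ and
$$\Phi_N=\sum_{k=0}^\infty\frac{N\hat p_k}{1+N\sum_{j=0}^ke^{j-k}\hat p_j}.$$

\begin{thm}\label{nethm}
Consider shared risk.
\begin{enumerate}
\item There is a universal constant $C$ such that, for all $N\geq3$ and all $F$, the unbeatable strategy satisfies $C^{-1}\Phi_N\leq Nc_N\leq C\Phi_N$.
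\item If $\Theta\leq T$ almost surely, then every strategy $p$ satisfies $Nc_N\leq2(1+T)\sup_xg_p(x)$. In particular, $c_N\leq2(1+T)/N$ for the unbeatable strategy.
\end{enumerate}
\end{thm}

Roughly, $\Phi_N$ counts the unit intervals of head starts that are used by at least one individual and are not swamped by later risers. Part 2 says that a small effective population size is always a sign of a badly adapted strategy. If the spring has length of order $\log N$ and $c_N$ is of order $N^{1-a}$ with $1<a<2$, as for the beta coalescents, then some head start would earn at least of order $N^{2-a}/\log N$ offspring on average.

\subsection{The absence of $\Lambda$-coalescents}\label{nogosub}

Theorem 1.4 of \cite{cgsw} shows that arbitrary wake-up laws produce exactly the measures $\Lambda=a_1\delta_0+a_2\delta_1+\Lambda'$, where $\Lambda'$ ranges over an infinite-dimensional cone of measures on $(0,1)$. Selection removes this whole cone, even if the weather may be tuned to the population size.

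\begin{thm}\label{nogo}
Consider shared risk with an arbitrary law $F=F_N$ for each $N$. If the genealogy of the unbeatable strategy converges to a $\Lambda$-coalescent, then $\Lambda((0,1))=0$.
\end{thm}

A $\Lambda$-merger of intermediate size needs a lone early riser whose family is comparable to a background made of many small families. At equilibrium, every such background is itself at the front of the population in some years. The pairwise mergers in those years outweigh the contribution of the lone riser. If the early risers are not lone, they cause simultaneous mergers.

Under private risk the conclusion is stronger, provided the survival curve is fixed. Let $\mu(x)=\sup_{y\leq x}e^yq(y)$ be the largest mean family size available with a head start of at most $x$.

\begin{thm}\label{private}
Consider private risk with $q$ not depending on $N$, and an unbeatable strategy for each $N$.
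\begin{enumerate}
\item If $\mu(x+1)/\mu(x)\to1$ as $x\to\infty$, then the genealogy converges to Kingman's coalescent.
\item Otherwise $\limsup_{N\to\infty}c_N>0$, so the genealogy converges to no continuous-time coalescent.
\end{enumerate}
\end{thm}

For $q(x)=e^{-\gamma x}$, the first case is $\gamma\geq1$. When $\gamma<1$, the race to wake up first continues until the effective population size is bounded, at least along a subsequence. We make no claim about models that combine the two kinds of risk.

\subsection{The genealogies that do arise}\label{limitsub}

We return to shared risk, now with a fixed law $F$. For a partition $\Pi$ of $\{1,\dots,n\}$ into blocks of sizes $k_1,\dots,k_r$, let
$$\mathrm{Ew}_\vartheta(\Pi)=\frac{\vartheta^r(k_1-1)!\cdots(k_r-1)!}{\vartheta(\vartheta+1)\cdots(\vartheta+n-1)}$$
be its probability under the Ewens distribution with parameter $\vartheta>0$.

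\begin{thm}\label{limits}
Consider the unbeatable strategy under shared risk, and let $\kappa>0$.
\begin{enumerate}
\item If $\bar F(x)=O(e^{-x})$ and $P(\Theta=0)>0$, then the genealogy converges to Kingman's coalescent, and $Nc_N$ stays bounded away from $0$ and $\infty$.
\item If $\bar F(x)\sim\kappa e^{-ax}$ with $0<a<1$, then the genealogy converges to Kingman's coalescent, and
$$c_N\sim\frac{2(1-a)}{a(2-a)}\cdot\frac{\log N}{N}.$$
\item If $F$ has, on some half-line, a density $f(x)\sim\kappa x^{-1/\beta}$ with $0<\beta<1$, then
$$c_N\sim\frac{\pi\beta}{\sin\pi\beta}\,\kappa^\beta N^{\beta-1}.$$
The genealogy converges to the coalescent in which $n$ blocks merge according to a given partition $\Pi$, other than the partition into singletons, at rate
\begin{equation}\label{rates}
\frac{\sin\pi\beta}{\pi}\int_0^\infty\mathrm{Ew}_\vartheta(\Pi)\,\vartheta^{-\beta}\,\dd\vartheta.
\end{equation}
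\end{enumerate}
\end{thm}

This result can be read as follows. The population spreads its bets roughly in proportion to the probabilities of the frost times. A unit interval of frost times with probability $k/N$ is thus served by about $k$ individuals. In such a year two lineages merge with probability about $1/k$, and three with probability about $1/k^2$. Each interval with $k\geq1$ adds about $1/N$ to $c_N$, but only those with $k$ of order one contribute appreciably to $d_N$. In part 2 these form a fraction of order $1/\log N$ of the intervals in use, so selection brings the population to the edge of the multiple-merger regime without crossing it. In part 3 they form a positive fraction.

The limit in part 3 is a coalescent with simultaneous multiple mergers \cite{ms,sch00}. It is a power-law mixture of the Poisson--Dirichlet coalescents of \cite{sag03}, and it resembles the $(\beta,S)$-coalescents obtained from bottlenecks in \cite{gms}. As $\beta\to1$, the rates \eqref{rates} tend to those of the star-shaped coalescent. Letting $\beta$ increase slowly with $N$ therefore shows that $\delta_1$, like $\delta_0$, can occur in Theorem \ref{nogo}.

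\section{Selection in Cannings models}\label{selsec}

In this section we work in the general setting of Section \ref{unbeatsub}. Fix strategies $p$ and $p'$. For $0\leq j\leq N-1$, let $w_j$ be the expected number of offspring of a given $p$-player when $j$ of the other individuals play $p'$ and the rest play $p$.

\begin{lemma}\label{moment}
There is a nonnegative random variable $R$ such that $w_j=E[R^j]$ for $0\leq j\leq N-1$. If $R=1$ almost surely, then $p$ and $p'$ are equivalent.
\end{lemma}

\begin{proof}
We use the standard device of competing exponential clocks. Let $E_1,\dots,E_N$ be independent exponential variables with mean one. Put $T_i=E_i/(E_i+X_i)$ if $X_i>0$, and $T_i=1+E_i$ if $X_i=0$. Given the family sizes, the probability that $T_i$ is the smallest of the clocks is $s_i$, also when $S=0$.

Given $\omega$, the clocks are independent and have continuous tail functions, say $u$ for $p$-players and $v$ for $p'$-players. If $T$ is the clock of the given $p$-player, then
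$$w_j=N\,E\big[u(T)^{N-1-j}\,v(T)^j\big].$$
Given $\omega$, the variable $u(T)$ is uniform on $(0,1)$, so $Nu(T)^{N-1}$ is a strictly positive probability density. Let $R$ be the ratio $v(T)/u(T)$ under the measure with this density. Then $w_j=E[R^j]$.

Suppose $R=1$ almost surely. For almost every $\omega$, the monotone functions $u$ and $v$ then agree on a set that $u$ maps onto a dense subset of $[0,1]$. Hence $u=v$. Since $u(t/(1+t))=E[e^{-tX}\mid\omega]$ for a $p$-player, and likewise for $v$, the two strategies are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbeat}]
Let $G(p',p)=\int g_p\,\dd p'$. The total number of offspring is $N$, so
$$G(p,p)=1,\qquad G(p',p)=N-(N-1)w_1,\qquad G(p,p')=w_{N-1}.$$

If $p$ is unbeatable, then testing against one player of $\delta_x$ gives $g_p(x)\leq1$. Conversely, if $g_p\leq1$, then $w_1\geq1$ for every $p'$. Lemma \ref{moment} and Jensen's inequality give $w_j\geq w_1^j\geq1$ for all $j$, which is the submartingale property. As $G(p,p)=1$, we also have $g_p=1$ almost everywhere with respect to $p$. This proves part 2.

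If moreover $w_j=1$ for some $j\geq2$, then equality holds in Jensen's inequality, so $R=1$ almost surely and $p'$ is equivalent to $p$. This proves part 3.

For part 1 we follow Minty's argument for monotone operators \cite{minty}. For any two strategies, the inequality $R^{N-1}\geq1+(N-1)(R-1)$ gives
\begin{equation}\label{monotone}
G(p,p')+G(p',p)\geq2.
\end{equation}
Suppose the other individuals have total family size $z$. The share of an individual with family size $X$ is $\int_0^\infty(1-e^{-tX})ze^{-tz}\,\dd t$ if $z>0$, and $N^{-1}+(1-N^{-1})\1_{\{X>0\}}$ if $z=0$. By \eqref{usc} and Fatou's lemma, the bounded function $g_{p'}$ is therefore upper semicontinuous. So each set $\mathcal C_{p'}=\{p:G(p,p')\geq1\}$ is weakly compact.

Given strategies $p^1,\dots,p^k$, the matrix $A_{ij}=G(p^i,p^j)-1$ satisfies $\alpha^{\top}A\alpha\geq0$ for every probability vector $\alpha$, by \eqref{monotone}. By the minimax theorem, some probability vector $\alpha$ has $\sum_i\alpha_iA_{ij}\geq0$ for all $j$. Then $\sum_i\alpha_ip^i$ lies in all of $\mathcal C_{p^1},\dots,\mathcal C_{p^k}$. By compactness, some $p$ lies in every $\mathcal C_{p'}$.

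Now take $p'=(1-\eps)p+\eps\delta_x$. From
$$1=G(p',p')=(1-\eps)G(p,p')+\eps g_{p'}(x)$$
we get $g_{p'}(x)\leq1$. The left side is a polynomial in $\eps$, so letting $\eps\to0$ gives $g_p(x)\leq1$.
\end{proof}

\section{Family sizes in a single year}\label{yearsec}

We now return to the model of Section \ref{modelsec}. We write $A\lesssim B$ if $A\leq CB$ for a universal constant $C$. Let $P_N(\Pi)$ be the probability that grouping $n$ individuals by their parents gives the partition $\Pi$. We call $\Pi$ nontrivial if it is not the partition into singletons. We use the following known facts about Cannings models.

\begin{prop}[\cite{ms,mohle}]\label{criteria}
The genealogy converges to a continuous-time coalescent with merger rates $\lambda(\Pi)$ if and only if $c_N\to0$ and $P_N(\Pi)/c_N\to\lambda(\Pi)$ for all nontrivial $\Pi$. If $d_N/c_N\to0$, then it converges to Kingman's coalescent.
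\end{prop}

Fix a measure $\xi$ on $[0,\infty)$ with mass at most $N$. Suppose each individual, independently, survives with a head start in $\dd x$ with probability $\xi(\dd x)/N$. For $t\geq0$, put
$$\sigma_x(t)=\frac{te^x}{1+te^x},\qquad\psi(t)=\int\sigma_x(t)\,\xi(\dd x),\qquad\phi(t)=1-\frac{\psi(t)}{N}=E[e^{-tX}].$$
We usually omit the argument $t$, and note that $\dd\sigma_x=\sigma_x(1-\sigma_x)\,\dd t/t$.

Let $S'$ be the total family size of $N-1$ individuals. The share of one further survivor with head start $x$, and its mean, are
$$s(x)=\frac{e^xW}{e^xW+S'},\qquad h(x)=E[s(x)].$$
We have $P(s(x)>\sigma_x(t))=P(W>tS')=\phi(t)^{N-1}$, and therefore
\begin{equation}\label{share}
E[s(x)^k]=\int_0^\infty k\sigma_x^{k-1}\phi^{N-1}\,\dd\sigma_x.
\end{equation}
The probability that $k\geq2$ individuals have the same parent is $\int E[s(x)^k]\,\xi(\dd x)$. More generally, write $S^{-n}=\int_0^\infty t^{n-1}e^{-tS}\,\dd t/(n-1)!$, as in \cite{hm}. A partition $\Pi$ with block sizes $k_1,\dots,k_r$ then has probability
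\begin{equation}\label{eppf}
\frac{N(N-1)\cdots(N-r+1)}{N^r}\int_0^\infty\frac{t^{n-1}}{(n-1)!}\,\phi^{N-r}\prod_{i=1}^r|\psi^{(k_i)}|\,\dd t,
\end{equation}
where $|\psi^{(k)}(t)|=k!\,t^{-k}\int\sigma_x^k(1-\sigma_x)\,\xi(\dd x)$. Void years add to this only for the trivial partition.

Finally, define
$$m(x)=\int_{[0,x]}e^{y-x}\,\xi(\dd y),\qquad\tilde m(x)=\int_{[0,x]}e^{2(y-x)}\,\xi(\dd y).$$
Shifting all head starts by a constant does not change the shares. In the next two proofs we use this to move a given point to $0$.

\begin{lemma}\label{year}
The following hold for all $x\geq0$.
\begin{enumerate}
\item $h(y)\geq e^{y-x}h(x)$ for $y\leq x$, and $h(x)\geq\big(2+\int e^{y-x}\,\xi(\dd y)\big)^{-1}$.
\item $E[s(x)^k]\lesssim h(x)/(1+m(x))^{k-1}$ for $k=2,3$.
\item $\int_{[0,x]}E[s(y)^2]\,\xi(\dd y)\leq2h(x)$.
\item $m(x-)\,h(x)\leq\int_{[0,x)}h\,\dd\xi\leq(m(x-)+2)\,h(x)$.
\end{enumerate}
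\end{lemma}

\begin{proof}
Move $x$ to $0$. The first claim of part 1 holds pointwise for the shares. For the second, $h(x)=E[1/(W^*+S')]$, where the size-biased variable $W^*$ has mean $2$. Now apply Jensen's inequality.

For part 2, let $v=t/(1+t)$ and $H(v)=\phi(t)^{N-1}$. Since $\psi'(t)\geq m(x)/(1+t)^2$, the function $H(v)e^{m(x)v/2}$ is nonincreasing. So the probability density $H/h(x)$ on $[0,1]$ is stochastically dominated by the exponential law with rate $m(x)/2$. By \eqref{share}, $E[s(x)^k]\leq k!\,(2/m(x))^{k-1}h(x)$. We also have $E[s(x)^k]\leq h(x)$, and part 2 follows.

For part 3, use \eqref{share}, the bound $\sigma_y\leq\sigma_x$ for $y\leq x$, and $\phi^{N-1}\dd\psi=-\dd(\phi^N)$. The left side is at most
$$\int_0^\infty2\sigma_x\,(-\dd(\phi^N))\leq2\int_0^\infty\phi^N\,\dd\sigma_x\leq2h(x).$$

The lower bound in part 4 follows from part 1. For the upper bound, let $\psi_0$ and $\phi_0$ correspond to the restriction of $\xi$ to head starts below $x$, and put
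$$D(t)=\psi_0'(t)-\frac{m(x-)+2}{(1+t)^2}.$$
By \eqref{share}, we must show that $\int_0^\infty D\phi^{N-1}\,\dd t\leq0$. The function $(1+t)^2\psi_0'(t)$ is nondecreasing. So either $D\leq0$ everywhere, and we are done, or there is a $t_0$ with $D\leq0$ before $t_0$ and $D\geq0$ after it. The ratio $\phi/\phi_0=1-(\psi-\psi_0)/(N-\psi_0)$ is nonincreasing, so
$$\int_0^\infty D\phi^{N-1}\,\dd t\leq\Big(\frac{\phi(t_0)}{\phi_0(t_0)}\Big)^{N-1}\int_0^\infty D\phi_0^{N-1}\,\dd t.$$
We have $\int_0^\infty\psi_0'\phi_0^{N-1}\,\dd t\leq1$. By part 1 for the restricted measure, $\int_0^\infty(1+t)^{-2}\phi_0^{N-1}\,\dd t\geq1/(m(x-)+2)$. So the last integral in the display is nonpositive.
\end{proof}

\begin{lemma}\label{many}
Consider a sequence of measures $\xi$, each carried by an interval $[0,z]$, such that $m(z)\to\infty$. Then the probabilities $c$ and $d$ that two and three individuals have the same parent satisfy $c\sim2\tilde m(z)/m(z)^2$ and $d/c\to0$.
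\end{lemma}

\begin{proof}
Move $z$ to $0$ and write $m=m(z)$, $\tilde m=\tilde m(z)$, so that $\tilde m\leq m\leq N$. We have $c=\int_0^\infty t|\psi''|\phi^{N-1}\,\dd t$, and
$$\frac{2\tilde m}{(1+t)^3}\leq|\psi''(t)|\leq2\tilde m,\qquad mt-\tilde mt^2\leq\psi(t)\leq mt.$$
Let $t_1=m/(2\tilde m)\geq1/2$. For $t\leq t_1$ we have $\psi(t)\geq mt/2$ and $\phi^{N-1}\leq e^{-mt/4}$. Substituting $t=r/m$ and using dominated convergence, the integral over $[0,t_1]$ is asymptotic to $2\tilde m\,m^{-2}\int_0^\infty re^{-r}\,\dd r$. Since $t|\psi''|\leq2\psi'$, the rest is at most
$$2\phi(t_1)^N\leq2e^{-m^2/(4\tilde m)}=o(\tilde m/m^2).$$
By \eqref{share}, passing from $c$ to $d$ multiplies the integrand by at most $\frac32\min\{1,t\}$. The same argument then gives $d=o(c)$.
\end{proof}

\section{The unbeatable wake-up law}\label{kellysec}

Consider shared risk and a strategy $p$. Put
$$\nu=Np,\qquad M=NF,\qquad\bar\nu(x)=\nu([x,\infty]),\qquad\bar M(x)=M([x,\infty)).$$
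In a year with $\Theta=\theta$, Section \ref{yearsec} applies with $\xi$ the restriction of $\nu$ to $[0,\theta]$. We mark the corresponding quantities by a subscript $\theta$, and we write $c(\theta)$ and $d(\theta)$ for the two coalescence probabilities. The values $m(x)$ and $\tilde m(x)$ are the same for all $\theta\geq x$, so we define them from $\nu$. Let
$$g_k(x)=\int_{[x,\infty)}E_\theta[s(x)^k]\,M(\dd\theta),\qquad\tau(x)=\int_{[0,x)}\phi_\theta(\infty)^{N-1}F(\dd\theta).$$
Here $\tau$ accounts for void years. With this notation,
\begin{equation}\label{basic}
g_p=g_1+\tau,\qquad Nc_N=\int g_2\,\dd\nu=\int c\,\dd M,\qquad Nd_N=\int g_3\,\dd\nu=\int d\,\dd M.
\end{equation}
If $p$ is unbeatable, then $g_1\leq1$. Since $\phi_\theta(\infty)^{N-1}\leq h_\theta(0)$, we then also have $\tau\leq g_1(0)/N\leq1/N$.

\begin{proof}[Proof of Theorem \ref{kellythm}]
Let $p$ be unbeatable. If $\bar F(x)=0$, then $g_p(x)=\tau(x)<1$, so $p$ gives no mass to such points, nor to $\infty$. Equivalent strategies agree on $[0,\theta]$ for $F$-almost every $\theta$, because $\psi_\theta$ determines the restriction of $\nu$ to $[0,\theta]$. Hence $p$ is unique.

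Let $K=NK_p$, so that $K(x)=\bar\nu(x)+m(x-)$. Since $g_p=1$ almost everywhere with respect to $\nu$, the number $\bar\nu(x)$ is also the expected total number of offspring of the individuals with head start at least $x$. Years with $\theta<x$ contribute $\tau(x)\bar\nu(x)$ to this total. In a year with $\theta\geq x$, these individuals receive the share that the others do not. Therefore
\begin{equation}\label{balance}
\bar M(x)=(1-\tau(x))\,\bar\nu(x)+\int_{[x,\infty)}\int_{[0,x)}h_\theta(y)\,\nu(\dd y)\,M(\dd\theta).
\end{equation}
By part 4 of Lemma \ref{year}, the double integral lies between $m(x-)g_1(x)$ and $(m(x-)+2)g_1(x)$. Also $g_1\leq1-\tau$ everywhere, with equality $\nu$-almost everywhere. We conclude that
\begin{equation}\label{touch}
K+2\geq\bar M\quad\text{everywhere},\qquad K\leq\frac N{N-1}\,\bar M\quad\text{on the support of }\nu.
\end{equation}
The second inequality extends from almost every point to the whole support because $K$ is continuous and $\bar M$ is upper semicontinuous.

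By the first inequality, $(K+2)/N$ is a majorant of $\bar F$ that is concave in $t=e^{-x}$, so it dominates $\hat F$. By the second, $K_p\leq\frac N{N-1}\hat F$ on the support, and this also holds at $t=0$. On the intervals between these points $K_p$ is affine in $t$ and $\hat F$ is concave, so the inequality persists. For $x$ below the support, $K_p$ is constant and $\hat F$ is nonincreasing in $x$, so it persists there too.
\end{proof}

\section{The effective population size}\label{nesec}

For a summable sequence $a=(a_k)_{k\geq0}$ of nonnegative numbers, let $A_k=\sum_{j\leq k}e^{j-k}a_j$, with $a_k=A_k=0$ for $k<0$. Define
$$\Phi(a)=\sum_k\frac{a_k}{1+A_k}.$$
Since $A_k\leq A_{k-1}+a_k$, we have
\begin{equation}\label{group}
\min\Big\{1,\frac{a_k}{1+A_{k-1}}\Big\}\leq\frac{2a_k}{1+A_k},\qquad
\min\Big\{1,\frac{a_k+a_{k+1}}{1+A_{k-1}}\Big\}\leq\frac{2a_k}{1+A_k}+\frac{2a_{k+1}}{1+A_{k+1}}.
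\end{equation}
Also $\Phi(a)\geq1/2$ whenever $\sum_ka_k\geq1$.

For a measure $\nu$, we put $I_k=[k,k+1)$, $\nu_k=\nu(I_k)$ and $m_k=\sum_{j\leq k}e^{j-k}\nu_j$, and we write $\Phi(\nu)$ for $\Phi((\nu_k))$. Thus $\Phi_N=\Phi(N\hat p)$. Note that
\begin{equation}\label{window}
e^{-2}m_{k-1}\leq m(x)\leq e\,m_k\qquad\text{for }x\in I_k.
\end{equation}

\begin{lemma}\label{philemma}
\begin{enumerate}
\item For every sequence $a$, we have $\sum_kA_k/(1+A_k)^2\lesssim\Phi(a)$.
\item If $p$ and $p'$ are probability measures on $[0,\infty)$ with $|K_p-K_{p'}|\leq2/N$, then $\Phi(Np)\lesssim\Phi(Np')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(z)=z/(1+z)$. Then
$$\chi(A_k)-\chi(A_{k-1}/e)\leq\frac{a_k}{1+A_k},\qquad\chi(A_k)-\chi(A_k/e)\geq(1-e^{-1})\frac{A_k}{(1+A_k)^2}.$$
The two left sides have the same sum over $k$, which proves part 1.

For part 2, let $\nu=Np$ and $K=NK_p$. For $k\geq0$ put
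$$B_k=K(k)-K(k+1)=\int_k^{k+1}m(x)\,\dd x,\qquad b_k=B_k-B_{k-1}/e,$$
with $B_{-1}=0$, so that $B_k=\sum_{j\leq k}e^{j-k}b_j$. A unit mass at $x\in I_k$ contributes $1-e^{x-k-1}$ to $b_k$, contributes $e^{x-k-1}-e^{-1}$ to $b_{k+1}$, and affects no other term. Hence
$$0\leq b_k\leq\nu_{k-1}+\nu_k,\qquad\nu_k\lesssim b_k+b_{k+1},\qquad\sum_kb_k=(1-e^{-1})N\geq1.$$
By \eqref{window}, $m_{k-2}\lesssim B_k$ and $B_{k-1}\lesssim m_k$. It follows that
$$\frac{b_k}{1+B_k}\lesssim\min\Big\{1,\frac{\nu_{k-1}+\nu_k}{1+m_{k-2}}\Big\},\qquad\frac{\nu_k}{1+m_k}\lesssim\min\Big\{1,\frac{b_k+b_{k+1}}{1+B_{k-1}}\Big\}.$$
So $\Phi(b)$ and $\Phi(\nu)$ are comparable, by \eqref{group}. Defining $b'$ and $B'$ from $p'$, it remains to show that $\Phi(b)\lesssim\Phi(b')$.

By telescoping, $|\sum_{k\in J}(B_k-B_k')|\leq4$ for every interval of integers $J$. In particular $|b_k-b_k'|\leq6$. If $B_k'>8$, then $B_k\geq B_k'/2$, and so
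$$\frac{b_k}{1+B_k}\lesssim\frac{b_k'}{1+B_k'}+\frac{B_k'}{(1+B_k')^2}.$$
If $J$ is a maximal interval on which $B_k'\leq8$, then
$$\sum_{k\in J}\frac{b_k}{1+B_k}\leq\sum_{k\in J}B_k\leq4+81\sum_{k\in J}\frac{B_k'}{(1+B_k')^2}.$$
Unless $J$ starts at $0$, its first index has $B_k'\geq8/e$, so the constant $4$ is at most a multiple of the last sum. If $J$ starts at $0$, we use $\Phi(b')\geq1/2$ instead. Summing and applying part 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nethm}]
We start with part 2. By parts 3 and 1 of Lemma \ref{year},
$$c(\theta)\leq2h_\theta(\theta)\leq2h_\theta(0)+2\int_0^\theta h_\theta(x)\,\dd x.$$
Integrating, we get for every strategy, every $F$ and every $T$ that
\begin{equation}\label{local}
\int_{[0,T]}c\,\dd M\leq2g_1(0)+2\int_0^Tg_1(x)\,\dd x\leq2(1+T)\sup_xg_p(x).
\end{equation}

Now let $p$ be unbeatable. By Theorem \ref{kellythm} and Lemma \ref{philemma}, $\Phi(\nu)$ and $\Phi_N$ are comparable. So it suffices to prove that
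\begin{equation}\label{cphi}
\Phi(\nu)\lesssim Nc_N\lesssim\Phi(\nu).
\end{equation}

For the upper bound, part 2 of Lemma \ref{year} and \eqref{window} give
\begin{equation}\label{g2}
g_2(x)\lesssim\frac1{1+m_{k-1}}\qquad\text{for }x\in I_k.
\end{equation}
By parts 3 and 1 of the same lemma,
$$\int_{I_k}g_2\,\dd\nu\leq2\int_{[k,\infty)}h_\theta(k+1)\,M(\dd\theta)\leq2e\,g_1(k)\leq2e.$$
Thus $\int_{I_k}g_2\,\dd\nu\lesssim\min\{1,\nu_k/(1+m_{k-1})\}$, and \eqref{group} gives the upper bound.

For the lower bound, fix $x$ with $g_p(x)=1$, and let $0<r\leq2$. Then $g_1(x)\geq2/3$. Since $\tau$ is nondecreasing, we also have $g_1(x+r)\leq g_1(x)$. Let $\rho(\dd\theta)=\1_{\{\theta\geq x\}}h_\theta(x)\,M(\dd\theta)$, a measure of mass $g_1(x)$. With $s=s(x)$,
$$s(x+r)=\frac{e^rs}{1+(e^r-1)s}\geq e^r\big(s-(e^r-1)s^2\big).$$
Hence $g_1(x)\geq e^r\big(\rho([x+r,\infty))-(e^r-1)g_2(x)\big)$, which rearranges to
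$$\rho([x,x+r))\geq(1-e^{-r})\big(g_1(x)-e^rg_2(x)\big).$$
Suppose $g_2(x)\leq e^{-2}/3$. Then the right side is at least $(1-e^{-r})/3$. We have $E_\theta[s^2]\geq h_\theta(x)^2$ and $h_\theta(x)\geq1/(2+e^{\theta-x}m(\theta))$, and this last bound is nonincreasing in $\theta$. Therefore
$$g_2(x)\geq\int\frac{\rho(\dd\theta)}{2+e^{\theta-x}m(\theta)}\geq\frac13\int_0^2\frac{e^{-r}\,\dd r}{2+e^rm(x+r)}\gtrsim\int_0^2\frac{\dd r}{1+m(x+r)}.$$
If $g_2(x)>e^{-2}/3$, the final bound is trivial. Integrating against $\nu$ gives
$$Nc_N\gtrsim\int_0^\infty\frac{\nu((\theta-2,\theta])}{1+m(\theta)}\,\dd\theta.$$
For $\theta\in I_{k+1}$, put $z=\nu([k+1,\theta])$. The integrand is at least $(\nu_k+z)/(1+m_k+z)\geq\nu_k/(1+m_k)$. This proves \eqref{cphi}.
\end{proof}

\section{Ruling out $\Lambda$-coalescents}\label{nogosec}

\subsection{Shared risk}

Let $U_N$ be the probability that individuals $1,2,3,4$ have the same parent and that neither $5$ nor $6$ has this parent. Let $V_N=P_N(\{\{1,2\},\{3,4\}\})$. The following inequality says that large but incomplete mergers cannot be frequent unless simultaneous mergers are.

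\begin{prop}\label{UV}
Under shared risk, for all $N\geq6$, all $F$ and all $\eps>0$, the unbeatable strategy satisfies $U_N\lesssim\eps c_N+V_N/\eps+V_N$.
\end{prop}

\begin{proof}
Let $\Gamma(v)=v^4(1-v)^2$ and $\gamma(x)=\int_{[x,\infty)}E_\theta[\Gamma(s(x))]\,M(\dd\theta)$, so that $NU_N=\int\gamma\,\dd\nu$. By \eqref{eppf},
\begin{equation}\label{V}
NV_N\gtrsim\int M(\dd\theta)\iint_{[0,\theta]^2}\nu(\dd x)\,\nu(\dd y)\int_0^\infty\sigma_x^2(1-\sigma_x)\,\sigma_y^2(1-\sigma_y)\,\phi_\theta^{N-2}\,\frac{\dd t}t.
\end{equation}
Call $x\in I_k$ \emph{dense} if $\nu([k,x])>\eps$, and \emph{sparse} otherwise. The sparse points of each $I_k$ have $\nu$-measure at most $\eps$.

Let $x\in I_k$ be dense. For $y\in[k,x]$ we have $\sigma_y\geq\sigma_x/e$ and $1-\sigma_y\geq1-\sigma_x$. So the innermost integral in \eqref{V} is at least $e^{-2}$ times
$$\int_0^\infty\sigma_x^3(1-\sigma_x)\phi_\theta^{N-1}\,\dd\sigma_x=E_\theta\int_0^{s(x)}v^3(1-v)\,\dd v\geq\frac{E_\theta[\Gamma(s(x))]}{20}.$$
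Hence the dense points contribute $\lesssim NV_N/\eps$ to $\int\gamma\,\dd\nu$.

Now let $x\in I_k$ be sparse. Since $P_\theta(s(x)>\sigma_x(t))=\phi_\theta(t)^{N-1}$ and $\Gamma(1)=0$,
$$E_\theta[\Gamma(s(x))]=\frac{N-1}N\int_{[0,\theta]}\nu(\dd y)\int_0^\infty\Gamma(\sigma_x)\,\sigma_y(1-\sigma_y)\,\phi_\theta^{N-2}\,\frac{\dd t}t.$$
Write $\gamma=\gamma^++\gamma^-$ according to whether $y\geq k$ or $y<k$. For $y\geq k$ we have $\sigma_x\leq e\sigma_y$, so $\Gamma(\sigma_x)\leq e\,\sigma_x^2(1-\sigma_x)\sigma_y$. By \eqref{V}, $\int\gamma^+\,\dd\nu\lesssim NV_N$.

For the other part, $\int_{[0,k)}\sigma_y\,\nu(\dd y)\leq te^km_{k-1}\leq m_{k-1}\sigma_x/(1-\sigma_x)$. Using $\phi^{N-2}\leq2\phi^{N-1}+2^{2-N}$, we get
$$\gamma^-(x)\leq m_{k-1}\int_{[x,\infty)}\int_0^\infty\phi_\theta^{N-2}\,\dd\sigma_x\,M(\dd\theta)\leq m_{k-1}\big(2g_1(x)+N2^{2-N}\big)\lesssim m_{k-1}.$$
On the other hand, $\gamma^-(x)\leq g_2(x)\lesssim1/(1+m_{k-1})$ by \eqref{g2}. So $\gamma^-(x)\lesssim m_{k-1}/(1+m_{k-1})^2$. By part 1 of Lemma \ref{philemma} and \eqref{cphi}, the integral of $\gamma^-$ over the sparse points is $\lesssim\eps\Phi(\nu)\lesssim\eps Nc_N$.
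\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
By Proposition \ref{criteria}, $V_N/c_N\to0$ and $U_N/c_N\to\int_0^1y^2(1-y)^2\Lambda(\dd y)$. Letting $N\to\infty$ and then $\eps\to0$ in Proposition \ref{UV} shows that this integral vanishes.
\end{proof}

\subsection{Private risk}

\begin{proof}[Proof of Theorem \ref{private}]
Let $p$ be unbeatable. Section \ref{yearsec} applies with $\xi(\dd x)=Nq(x)p(\dd x)$. With $\tau=P(S'=0)$, we have $g_p(x)=Nq(x)h(x)+(1-q(x))\tau$. In particular $\tau\leq h(0)\leq1/(Nq(0))$. The function $\ell(x)=Ne^{-x}h(x)$ is nonincreasing by part 1 of Lemma \ref{year}. So part 2 of Theorem \ref{unbeat} gives
\begin{equation}\label{muell}
\mu\ell\leq1\quad\text{on }[0,\infty),\qquad\mu\ell\geq1-\tau\quad\xi\text{-almost everywhere}.
\end{equation}

Suppose first that $\mu(x+1)/\mu(x)\to1$. With $s=s(x)$, we have $e\,s(x-1)=s/(1-(1-e^{-1})s)\geq s+s^2/2$. Hence, for $\xi$-almost every $x\geq1$,
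$$1+\frac{h(x)}2\leq\frac{\ell(x-1)}{\ell(x)}\leq\frac{\mu(x)}{(1-\tau)\mu(x-1)}.$$
This makes $h(x)$ small when $x$ and $N$ are large. For bounded $x$ we use $h(x)\leq e^xh(0)=O(1/N)$. Thus the $\xi$-essential supremum of $h$ tends to zero. As $h$ is continuous and increases to $1$, for large $N$ the support of $\xi$ has a largest point $z$, and $h(z)\to0$. By part 1 of Lemma \ref{year}, $m(z)\to\infty$. Lemma \ref{many} and Proposition \ref{criteria} now give part 1.

For part 2, we assume that $c_N\to0$ and show that $\mu(x)/\mu(x-1)\to1$. Since $\tau\to0$, the mass of $\xi$ tends to infinity. So for large $N$ we can define $z_N$ by $\psi(e^{-z_N})=1$. By \eqref{share} and $(1-1/N)^{N-1}\geq e^{-1}$,
\begin{equation}\label{hlow}
h(x)\geq e^{-1}\sigma_x(e^{-z_N}).
\end{equation}
Taking $x=0$ shows that $z_N\to\infty$. Also $c_N\geq\int h^2\,\dd\xi\geq e^{-2}\int\sigma_x(e^{-z_N})^2\,\xi(\dd x)$. So under the probability measure $\sigma_x(e^{-z_N})\,\xi(\dd x)$, the difference $x-z_N$ tends to $-\infty$ in probability. It follows that $\psi(te^{-z_N})\to t$ for all $t$. Hence, for each real $r$,
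$$h(z_N+r)\to\eta(r):=\int_0^\infty e^{-t}\,\dd\sigma_r(t),$$
and $e^r/\eta(r)\to1$ as $r\to-\infty$.

We claim that, for each $r$,
\begin{equation}\label{sandwich}
1\leq\liminf_{N\to\infty}\frac{N\mu(z_N+r)}{e^{z_N}}\leq\limsup_{N\to\infty}\frac{N\mu(z_N+r)}{e^{z_N}}\leq\frac{e^r}{\eta(r)}.
\end{equation}
The upper bound is the first half of \eqref{muell}. By the second half, $N\mu(z_N+r)h(x)\geq(1-\tau)e^x$ for $\xi$-almost every $x\leq z_N+r$. Integrate this against $\xi$. Since $\int h\,\dd\xi\leq1$ and $\int_{[0,z_N+r]}e^{x-z_N}\xi(\dd x)\geq1-o(1)$, we obtain the lower bound.

Next, \eqref{muell} and \eqref{hlow} give $N\mu(x)\leq e(e^x+e^{z_N})$ for all $x\geq0$. Take $x=z_{N+1}-4$ and compare with the lower bound in \eqref{sandwich} for $N+1$. This shows that $z_{N+1}\leq z_N+C$ for a constant $C$ and all large $N$.

Finally, fix $r$. For large $x$, take the first $N$ with $z_N+r\geq x$. Then $x-1\geq z_N+r-C-1$, and \eqref{sandwich} gives $\limsup_{x\to\infty}\mu(x)/\mu(x-1)\leq e^r/\eta(r)$. Letting $r\to-\infty$ completes the proof.
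\end{proof}

\section{Results for a fixed frost distribution}\label{limitsec}

In this section $\nu=Np_N$ and $K=NK_{p_N}$, and constants may depend on $F$.

\subsection{Exponential tails}

\begin{proof}[Proof of part 1 of Theorem \ref{limits}]
Part 1 of Lemma \ref{year} gives $1\geq g_1(0)\geq NP(\Theta=0)/(2+\nu(\{0\}))$. So $\nu(\{0\})\geq N/C$ for large $N$, and hence $m(x)\geq Ne^{-x}/C$. By \eqref{basic} and part 2 of Lemma \ref{year},
$$Nc_N\leq C\int e^x\,p_N(\dd x),\qquad Nd_N\leq C\int e^x\min\{1,e^x/N\}\,p_N(\dd x).$$
For any $p$ we have $\int e^x\,\dd p=\lim_{x\to\infty}e^xK_p(x)$. The hypothesis gives $\hat F(x)=O(e^{-x})$, so $\int e^x\,\dd\hat p<\infty$. By Theorem \ref{kellythm}, $p_N\to\hat p$ weakly and $\limsup_N\int e^x\,\dd p_N\leq\int e^x\,\dd\hat p$. So $e^x$ is uniformly integrable under the measures $p_N$. Therefore $Nc_N$ is bounded and $Nd_N\to0$. Since $\Phi_N\geq1/2$, Theorem \ref{nethm} bounds $Nc_N$ from below. Now apply Proposition \ref{criteria}.
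\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{limits}]
For every $\eps>0$ there is a $C_\eps$ such that $\bar F(x)\leq(1+\eps)\kappa e^{-ax}+C_\eps e^{-x}$. The right side is concave in $e^{-x}$, so $\hat F(x)\sim\kappa e^{-ax}$.

Let $\theta_N\to\infty$ be any sequence with $\bar M(\theta_N)\to\infty$. By Theorem \ref{kellythm}, $K(\theta_N+y)/\bar M(\theta_N)\to e^{-ay}$ for every real $y$. These functions are concave in $e^{-y}$, so their one-sided derivatives converge as well. That is,
$$m(\theta_N+y)/\bar M(\theta_N)\to ae^{-ay}.$$
By Fubini's theorem, $\tilde m(\theta)=m(\theta)-\int_0^\theta e^{-2r}m(\theta-r)\,\dd r$. Since $m(\theta-r)\leq e^rm(\theta)$, dominated convergence gives
$$\frac{\tilde m(\theta_N)}{m(\theta_N)}\to1-\frac1{2-a}=\frac{1-a}{2-a}.$$
Lemma \ref{many} now yields
\begin{equation}\label{middle}
\bar M(\theta_N)\,c(\theta_N)\to\frac{2(1-a)}{a(2-a)},\qquad\bar M(\theta_N)\,d(\theta_N)\to0.
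\end{equation}

Let $R_N=\log\log\log N$ and $J_N=[R_N,\,a^{-1}\log N-R_N]$. As the sequence $\theta_N$ was arbitrary, \eqref{middle} holds uniformly on $J_N$. Integration by parts gives $\int_{J_N}M(\dd\theta)/\bar M(\theta)\sim a|J_N|\sim\log N$. The values of $\theta$ below $J_N$ contribute at most $2(1+R_N)$ to $\int c\,\dd M$, by \eqref{local}. Those above $J_N$ have $M$-measure $O(e^{aR_N})$. Both amounts are $o(\log N)$, and $d(\theta)\leq c(\theta)$. So \eqref{basic} gives the asymptotics of $c_N$ and shows that $d_N/c_N\to0$.
\end{proof}

\subsection{Power tails}

Assume that $f(x)\sim\kappa x^{-1/\beta}$, and let $x_N=(\kappa N)^\beta$. Then $Nf(ux_N)\to u^{-1/\beta}$ locally uniformly in $u>0$. In this range of head starts there are only boundedly many individuals per unit length, so Theorem \ref{kellythm} does not determine $\nu$ finely enough. The next lemma supplies the missing information. Write $P_\theta(\Pi)$ for the probability of $\Pi$ in a year with $\Theta=\theta$.

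\begin{lemma}\label{ewens}
Let $u>0$ and $\vartheta=u^{-1/\beta}$. Let $J_N=[a_N,b_N]$ be intervals with $|J_N|\to\infty$ and $a_N\sim b_N\sim ux_N$, and let $\theta_N$ be uniform on $J_N$. Then $P_{\theta_N}(\Pi)\to\mathrm{Ew}_\vartheta(\Pi)$ in probability, for every $\Pi$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $u$. If $x$ is in the support of $\nu$, then \eqref{touch} gives
$$(1-e^{-1})m(x)\leq\int_x^{x+1}m(y)\,\dd y=K(x)-K(x+1)\leq M([x,x+1))+4.$$
The right side is bounded for $x\geq ux_N/4$. Between points of the support, $m$ decays exponentially, and $m\leq N$ everywhere. So $m(x)\leq C$ for all $x\geq ux_N/2$.

By \eqref{balance}, $\bar\nu\leq\bar M+2$. By \eqref{touch}, $\bar\nu(x)=K(x)-m(x-)\geq\bar M(x)-2-m(x-)$. Therefore
\begin{equation}\label{density}
\nu(J_N)=M(J_N)+O(1)=(\vartheta+o(1))|J_N|.
\end{equation}

Put $\psi^\theta(t)=\psi_\theta(te^{-\theta})=\int_{[0,\theta]}\sigma_{y-\theta}(t)\,\nu(\dd y)$. For $\theta\in J_N$, this function vanishes at $0$ and has Lipschitz constant $m(\theta)\leq C$. So along a subsequence, $\psi^{\theta_N}$ converges in law, locally uniformly, to a random function $\psi$. We show that $\psi(t)=\vartheta\log(1+t)$ almost surely.

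We first compute the mean of $\psi$. We have $\int_0^\infty\sigma_{-r}(t)\,\dd r=\log(1+t)$ and $\sigma_{-r}(t)\leq te^{-r}$. By Fubini's theorem,
$$\int_{J_N}\psi^\theta(t)\,\dd\theta=\nu(J_N)\log(1+t)+O\big(t\,m(a_N)+t\,m(b_N)\big).$$
With \eqref{density} and bounded convergence, this gives $E[\psi(t)]=\vartheta\log(1+t)$.

Next we use the equilibrium condition. For fixed $R$,
$$\int_{J_N}\int_0^Rh_\theta(\theta-r)\,\dd r\,M(\dd\theta)\leq\int_{a_N-R}^{b_N}g_1(x)\,\dd x\leq|J_N|+R.$$
By \eqref{share}, the inner integral on the left equals
$$\int_0^\infty\Big(1-\frac{\psi^\theta(t)}N\Big)^{N-1}\int_0^R\frac{e^{-r}\,\dd r}{(1+te^{-r})^2}\,\dd t.$$
The integral over $r$ increases to $1/(1+t)$ as $R\to\infty$. Divide by $|J_N|$, let $N\to\infty$ using Fatou's lemma, and then let $R\to\infty$. We obtain
$$\vartheta\int_0^\infty E\big[e^{-\psi(t)}\big]\,\frac{\dd t}{1+t}\leq1.$$
But Jensen's inequality gives $E[e^{-\psi(t)}]\geq(1+t)^{-\vartheta}$, and $\vartheta\int_0^\infty(1+t)^{-\vartheta-1}\,\dd t=1$. So equality holds in Jensen's inequality for almost every $t$. By continuity, $\psi(t)=\vartheta\log(1+t)$ for all $t$, almost surely.

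Thus $\psi^{\theta_N}\to\vartheta\log(1+t)$ in probability. These are Bernstein functions, so all their derivatives converge on $(0,\infty)$. In the limit, the expression \eqref{eppf} becomes
$$\vartheta^r\prod_{i=1}^r(k_i-1)!\int_0^\infty\frac{t^{n-1}}{(n-1)!}(1+t)^{-n-\vartheta}\,\dd t=\mathrm{Ew}_\vartheta(\Pi).$$
By Fatou's lemma, $\liminf P_{\theta_N}(\Pi)\geq\mathrm{Ew}_\vartheta(\Pi)$ along almost surely convergent subsequences. Both sides sum to one over $\Pi$, so the probabilities converge.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{limits}]
Let $\Pi$ be nontrivial, so that $P_\theta(\Pi)\leq c(\theta)\leq1$. We have $NP_N(\Pi)=\int P_\theta(\Pi)\,M(\dd\theta)$. Fix $\eps\in(0,1)$. By \eqref{local}, the values $\theta\leq\eps x_N$ contribute at most $2(1+\eps x_N)$. The values $\theta\geq x_N/\eps$ contribute at most
$$\bar M(x_N/\eps)\sim\frac\beta{1-\beta}\,\eps^{1/\beta-1}x_N.$$
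Divide the remaining range into equal intervals of length about $\sqrt{x_N}$. Lemma \ref{ewens} applies along every sequence of such intervals whose positions, divided by $x_N$, converge. It therefore holds uniformly over these intervals. Letting $N\to\infty$ and then $\eps\to0$, we get
$$\frac{N}{x_N}P_N(\Pi)\to\int_0^\infty u^{-1/\beta}\,\mathrm{Ew}_{u^{-1/\beta}}(\Pi)\,\dd u=\beta\int_0^\infty\mathrm{Ew}_\vartheta(\Pi)\,\vartheta^{-\beta}\,\dd\vartheta.$$
For $\Pi=\{\{1,2\}\}$, the right side is $\beta\int_0^\infty\vartheta^{-\beta}(1+\vartheta)^{-1}\,\dd\vartheta=\pi\beta/\sin\pi\beta$. This gives the asymptotics of $c_N$. Dividing by $c_N$ gives the rates \eqref{rates}, and Proposition \ref{criteria} completes the proof.
\end{proof}

\end{document}
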